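\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{probA}{Problem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Logan's problem for ellipsoids]{The generalized Logan problem for ellipsoids and the sharpness of Yudin's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbachev, Ivanov, and Tikhonov found the least product of the radius of the last sign change and the radius of the spectrum for positive definite bandlimited functions on $\R^d$ with $m$ vanishing even moments. We solve this problem, for all $d$ and $m$, when the two radii are measured by two arbitrary ellipsoids. The answer is given by a Dirichlet eigenvalue, and the extremizer is unique. The proof uses a Gauss cubature formula on confocal ellipsoids.

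For $m=0$ it follows that Yudin's eigenvalue bound is sharp for ellipsoids. We also prove that it is not sharp for a generic convex body, and that rectangular boxes are the only polytopes for which it is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Logan's problem for a pair of bodies}
A \emph{body} is a compact convex subset of $\R^d$ that has interior points and is symmetric about the origin. All ellipsoids are centered at the origin. We write $\|\cdot\|_U$ for the norm with unit ball $U$, $\BB$ for the Euclidean unit ball, and $\sigma$ for the uniform probability measure on $\Sp=\partial\BB$. Let $\widehat f(\xi)=\int f(x)e^{-i\ip{x}{\xi}}\,dx$. The spectrum of $f$ is $\supp\widehat f$. For bodies $U,V$ put
\[
\lambda_U(f)=\sup\{\|x\|_U\colon f(x)>0\},\qquad
\tau_V(f)=\sup\{\|\xi\|_V\colon \xi\in\supp\widehat f\,\}.
\]

Fix $m\in\mathbb{Z}_+=\{0,1,\dots\}$. A real continuous positive definite function $f\not\equiv0$ with compact spectrum is \emph{admissible} if $(-1)^mf\le0$ outside some ball and, in the case $m\ge1$,
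\[
|x|^{2m-2}f\in L^1(\R^d),\qquad \Delta^k\widehat f(0)=0,\quad k=0,\dots,m-1.
\]

\begin{probA}
Find
\[
L_m(U,V)=\inf\lambda_U((-1)^mf)\,\tau_V(f)
\]
over all admissible $f$, and describe the extremizers.
\end{probA}

For $d=1$ and $m=0,1$ this was done by Logan \cite{Lo}, and for two balls and $m=0,1$ by Gorbachev \cite{Go}. The main theorem of Gorbachev, Ivanov, and Tikhonov \cite[Theorem~1.1]{GIT} states that
\begin{equation}\label{ball}
L_m(\BB,\BB)=2q_{\alpha,m+1},\qquad \alpha=d/2-1,
\end{equation}
for all $d$ and $m$, with a unique extremizer. Here $q_{\alpha,k}$ is the $k$th positive zero of the Bessel function $J_\alpha$. Later work treats Jacobi transforms and hyperbolic spaces \cite{GIT2}, and a version of the case $m=0$ for general radial measures \cite{CIR}. In all these results, averaging over rotations reduces the problem to one variable. The nonradial exact values known to us concern $m=0$ and parallelepipeds. Berdysheva \cite{Be} proved that $L_0(\BB,[-1,1]^d)=\pi\sqrt d$, and the pairs formed by an $\ell_p$-ball, $1\le p\le2$, and a parallelepiped are treated in \cite{II}.

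We solve Problem~A for every pair of ellipsoids and every $m$. A generic such pair has only a finite group of symmetries, so averaging is not available. Recall that the ellipsoids $\sum_i x_i^2/(t+M_i)\le1$, with $M_i$ fixed and $t>-\min M_i$, are called confocal.

\begin{thm}\label{thm-main}
Let $d\ge2$ and $m\in\mathbb{Z}_+$.

\textup{(i)} For each ellipsoid $\mathcal E$, exactly one Dirichlet eigenvalue $\Lambda_{m+1}(\mathcal E)$ of $-\Delta$ in $\mathcal E$ has an eigenfunction whose zero set in $\inte\mathcal E$ consists of the boundaries of $m$ ellipsoids confocal with $\mathcal E$.

\textup{(ii)} For all invertible matrices $T_1,T_2$,
\[
L_m(T_1\BB,T_2\BB)=2\sqrt{\Lambda_{m+1}(T_2^{\top}T_1\BB)}.
\]
The extremizer is unique up to dilation and a positive factor. All its moments of order at most $2m$ vanish.

\textup{(iii)} Normalize the ellipsoids so that $V=\BB$ and $\Lambda_{m+1}(U)=1$. Then the eigenfunction from \textup{(i)} extends to an entire function $E$. If $U_1\subset\dots\subset U_{m+1}=U$ are its nodal ellipsoids, the extremizer is
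\[
\frac{E(x)^2}{(1-\|x\|_{U_1}^2)\cdots(1-\|x\|_{U_{m+1}}^2)}.
\]
\end{thm}

Thus $\Lambda_1$ is the first Dirichlet eigenvalue. Since $\Lambda_{m+1}(\BB)=q_{\alpha,m+1}^2$, the theorem contains \eqref{ball}. For an ellipsoid $U$ with extreme semiaxes $r\le R$, comparison with balls only places $L_m(U,\BB)$ between $2q_{\alpha,m+1}/R$ and $2q_{\alpha,m+1}/r$.

The Bessel function is replaced by the following object. Let $M=\operatorname{diag}(M_1,\dots,M_d)$ be a real matrix. The lowest eigenvalue of the operator
\[
\mathcal H_M=-\Delta_{\Sp}+\ip{M\omega}{\omega}
\]
on $\Sp$ is simple. Its eigenfunction $w=w_M$, normalized by $\int w\,d\sigma=1$, is positive, even, and real analytic. Put
\begin{equation}\label{def-E}
E(x)=E_M(x)=\int_{\Sp}e^{i\ip{x}{\eta}}w(\eta)\,d\sigma(\eta).
\end{equation}
Then $E$ is real on $\R^d$, $E(0)=1$, and $\Delta E+E=0$.

\begin{thm}\label{thm-E}
Let $d\ge2$. There are numbers $-\min M_i<t_1<t_2<\cdots$ for which the forms $a_k(x)=\ip{(t_k+M)^{-1}x}{x}$ have the following properties.

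\textup{(i)} $E=\prod_{k=1}^\infty(1-a_k)$.

\textup{(ii)} There is a positive measure $\nu$, whose support is the union of the surfaces $\{a_k=1\}$, such that $\int f\,dx=\int f\,d\nu$ for all continuous $f\in L^1(\R^d)$ with spectrum in $2\BB$.

\textup{(iii)} For each $n\in\mathbb{Z}_+$, the function $G_n=\prod_{k>n}(1-a_k)$ is positive definite and has spectrum in $\BB$.

\textup{(iv)} For each $m\in\mathbb{Z}_+$ there is a continuous function $\rho_m>0$ on $\Sp$ such that
\[
a_1(x)\cdots a_m(x)=\int_{\Sp}\ip{x}{\xi}^{2m}\rho_m(\xi)\,d\sigma(\xi).
\]
\end{thm}

\begin{rem}
For $M=0$, part (ii) is the Gauss formula with Bessel nodes \cite{FO,GR}, and part (iv) is Hilbert's identity for $|x|^{2m}$. Part (iii) with $M=0$ is due to Cohn and de Courcy-Ireland \cite{CC}, and was reproved in \cite{GIT} by Sturm theory. Our proof is different even in that case: we show that removing a factor from $E$ amounts to adding four variables.

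The function $E$ itself is classical. For $d=2$ it is a product of Mathieu functions, and for $d=3$ it is an ellipsoidal wave function \cite{Ar}. Part (i) is an analogue of Niven's product form of ellipsoidal harmonics; see \cite[Chap.~23]{WW} and \cite{Vo}.
\end{rem}

\subsection{Sharpness of Yudin's bound}
Let $\Lambda_1(V)$ be the first Dirichlet eigenvalue of a body $V$. A construction of Yudin \cite{Yu}, recalled in Section~\ref{sec-gen}, gives
\begin{equation}\label{yudin}
L_0(\BB,V)\le2\sqrt{\Lambda_1(V)}.
\end{equation}
Equality holds for the cube by \cite{Be} and for all ellipsoids by Theorem~\ref{thm-main}. One might therefore expect it for all bodies. This is false.

\begin{thm}\label{thm-gen}
Let $V\subset\R^d$ be a body, $d\ge2$.

\textup{(i)} Equality holds in \eqref{yudin} if $V$ is an orthogonal product of ellipsoids of any dimensions.

\textup{(ii)} If equality holds, then the first Dirichlet eigenfunction of $V$ extends to a bounded solution of $\Delta u+\Lambda_1(V)u=0$ on $\R^d$.

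\textup{(iii)} A polytope gives equality if and only if it is a rectangular box. Inequality \eqref{yudin} is strict on an open dense set of bodies in the Hausdorff metric.
\end{thm}

We do not obtain a geometric description of all bodies that give equality, nor the value of $L_0(\BB,V)$ when \eqref{yudin} is strict. In the related Tur\'an problem, Gorbachev recently showed that the expected extremal value fails for the regular octagon. See \cite{BRR} for an account of this, and of duality arguments like the one we use in Section~\ref{sec-gen}.

\subsection{Structure of the paper}
Section~\ref{sec-aux} collects the properties of $E$, including Theorem~\ref{thm-E}\,(i). The cubature formula is derived in Section~\ref{sec-cub}. Theorems~\ref{thm-main} and~\ref{thm-gen} are proved in Sections~\ref{sec-log} and~\ref{sec-gen}. Parts (iii) and (iv) of Theorem~\ref{thm-E} are proved in Sections~\ref{sec-pd} and~\ref{sec-pow}, which depend only on Section~\ref{sec-aux}.

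\section{Notation and auxiliary results}\label{sec-aux}

The product $\ip{\cdot}{\cdot}$ is extended to complex vectors bilinearly, and $e_1,e_2,\dots$ is the standard basis.

\subsection*{Cubature measures}
For a body $K$, let $\mathcal B(K)$ be the space of real continuous $f\in L^1(\R^d)$ with spectrum in $K$. Let $\mathcal B_0(K)$ be the subspace where $\widehat f\in C_c^\infty(\inte K)$. It contains an even function $\phi>0$: convolve a Gaussian with the square of a nonzero even element of $\mathcal B_0(K/2)$. If $g\in\mathcal B_0(K)$, then $|g|\le\sum_{n\in\mathbb{Z}^d}c_n\phi(\cdot-n)$ with rapidly decreasing $c_n\ge0$. Hence $g$ is a difference of two nonnegative elements of $\mathcal B_0(K)$.

A positive Radon measure $\nu$ is a \emph{cubature measure for $K$} if every $f\in\mathcal B(K)$ is $\nu$-integrable and $\int f\,d\nu=\int f\,dx$.

\begin{lem}\label{lem-ext}
If $\nu\ge0$ and $\int f\,d\nu=\int f\,dx$ for all nonnegative $f\in\mathcal B_0(K)$, then $\nu$ is a cubature measure for $K$.
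\end{lem}

\begin{proof}
The identity extends to $\mathcal B_0(K)$ by linearity. Applied to the translates of $\phi$, it gives $\sup_x\nu(x+\BB)<\infty$. Take a Schwartz function $\chi$ with $\widehat\chi=1$ on $K$. For $f\in\mathcal B(K)$ we have $f=f*\chi$, and so $\int|f|\,d\nu\le C\|f\|_1$. Finally, the functions $f((1-\varepsilon)x)\phi(\varepsilon x)/\phi(0)$ lie in $\mathcal B_0(K)$ and tend to $f$ in $L^1$ as $\varepsilon\to0+$.
\end{proof}

\subsection*{Separation of variables}
Let $d\ge2$. Number the coordinates so that $M_1=\min M_i$, and put $t_0=-M_1$. For $t\in\CC$ let $S_t$ be a diagonal matrix with $S_t^2=t+M$, and let $D(t)=\det S_t$. Roots of nonnegative numbers are taken nonnegative. For $t>t_0$, the sets $\Omega_t=S_t\BB$ form an increasing family of confocal ellipsoids. The boundary point $S_t\omega$ has velocity $\frac12S_t^{-1}\omega$, and the vector area element there is $|\Sp|D(t)S_t^{-1}\omega\,d\sigma$. Therefore, for continuous $f$,
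\begin{equation}\label{shell}
\frac{d}{dt}\int_{\Omega_t}f\,dx=\frac{|\Sp|}{2}\,D(t)\int_{\Sp}f(S_t\omega)\ip{(t+M)^{-1}\omega}{\omega}\,d\sigma(\omega).
\end{equation}

The normalized Bessel function $j_\alpha(z)=\int_{\Sp}e^{iz\omega_1}\,d\sigma$ satisfies
\begin{equation}\label{bessel}
j_\alpha(z)=C_d\,z^{-(d-1)/2}\bigl(\cos(z-\theta)+O(|z|^{-1}e^{|\im z|})\bigr),\qquad \re z\ge0,\quad |z|\to\infty,
\end{equation}
where $C_d>0$ and $\theta=\pi(d-1)/4$. Define
\begin{equation}\label{def-P}
P(t)=\int_{\Sp}j_\alpha\bigl(\sqrt{t+\ip{M\eta}{\eta}}\,\bigr)w(\eta)\,d\sigma(\eta).
\end{equation}
This is an entire function of order at most $1/2$.

\begin{lem}\label{lem-as}
Formula \eqref{bessel} remains true with $P(z^2)$ in place of $j_\alpha(z)$. For fixed $\omega\in\Sp$, it also holds for $E(z\omega)/w(\omega)$.
\end{lem}

\begin{proof}
The first claim follows from $\sqrt{z^2+\ip{M\eta}{\eta}}=z+O(|z|^{-1})$. For the second, average $w$ over the orthogonal maps fixing $\omega$. This gives
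\[
E(z\omega)=c\int_{-1}^1e^{izs}(1-s^2)^{\alpha-1/2}W(s)\,ds,
\]
where $c$ normalizes the weight, $W$ is even and smooth on $[-1,1]$, and $W(1)=w(\omega)$. Write $W=\sum_{l<L}c_l(1-s^2)^l+(1-s^2)^LW_L$ with $W_L$ smooth. The term $l=0$ contributes $w(\omega)j_\alpha(z)$, and the terms $l\ge1$ contribute multiples of $j_{\alpha+l}(z)$. For large $L$, integration by parts bounds the remainder by $O(|z|^{-(d+1)/2}e^{|\im z|})$.
\end{proof}

For $d=2$, identity \eqref{sep} below is Whittaker's integral equation for Mathieu functions \cite[Chap.~19]{WW}. The first relation in \eqref{bal} is of Stieltjes type.

\begin{lem}\label{lem-sep}
We have
\begin{equation}\label{sep}
E(S_t\omega)=P(t)w(\omega),\qquad t\in\CC,\quad\omega\in\Sp.
\end{equation}
The zeros of $P$ are simple and form an infinite sequence $t_1<t_2<\cdots$ in $(t_0,\infty)$. With
\[
A_k=(t_k+M)^{-1},\qquad a_k(x)=\ip{A_kx}{x},\qquad Q_k=1-a_k,
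\]
we have $E=\prod_kQ_k$ and
\begin{equation}\label{bal}
\tr A_k+4\sum_{l\ne k}\frac1{t_k-t_l}=0\quad(k\ge1),\qquad 2\sum_k\tr A_k=1.
\end{equation}
Here and below, $k$ and $l$ run over positive integers.
\end{lem}

\begin{proof}
Let $\varphi=\ip{S_t\omega}{\eta}$. Applying $\mathcal H_M$ in the variable $\omega$ gives
\[
\mathcal H_Me^{i\varphi}=\bigl(t+\ip{M\omega}{\omega}+\ip{M\eta}{\eta}-\varphi^2+i(d-1)\varphi\bigr)e^{i\varphi},
\]
which is symmetric in $\omega$ and $\eta$. So the integral operator with kernel $e^{i\varphi}$ commutes with $\mathcal H_M$, and it maps $w$ to a multiple of $w$. Integrating over $\omega$ shows that the factor is $P(t)$. This proves \eqref{sep}.

For real $t\le t_0$, \eqref{sep} gives
\[
P(t)w(e_1)=\int_{\Sp}\cosh(\sqrt{t_0-t}\,\eta_1)w(\eta)\,d\sigma>0.
\]
Suppose $P(t)=0$ with $t\notin\R$. Then $v(\xi)=E(S_t\xi)$ vanishes on $\Sp$ and satisfies $\sum_i(t+M_i)^{-1}\partial_i^2v=-v$. Hence $\sum_i(t+M_i)^{-1}\int_{\BB}|\partial_iv|^2=\int_{\BB}|v|^2$. Taking imaginary parts gives $\nabla v=0$, which is impossible since $v(0)=1$. So all zeros of $P$ lie in $(t_0,\infty)$. There are infinitely many by Lemma~\ref{lem-as}. By Hadamard's theorem,
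\begin{equation}\label{had}
\frac{P(t)}{P(t')}=\prod_k\frac{t_k-t}{t_k-t'}\quad\text{if }P(t')\ne0,\qquad \sum_k\frac1{t_k-t_0}<\infty.
\end{equation}

Let $t>t_0$. Since $P(t)=\int E(S_t\omega)\,d\sigma$, the flux of $\nabla E$ through $\partial\Omega_t$ is $2|\Sp|D(t)P'(t)$. It also equals $-\int_{\Omega_t}E$. Differentiating, and using \eqref{shell} and \eqref{sep}, we get
\[
4(DP')'+DP\int_{\Sp}\ip{(t+M)^{-1}\omega}{\omega}w\,d\sigma=0.
\]
This equation is regular on $(t_0,\infty)$. So the zeros are simple, and
\begin{equation}\label{ode}
\frac{P''(t_k)}{P'(t_k)}=-\frac{D'(t_k)}{D(t_k)}=-\frac12\tr A_k.
\end{equation}
By \eqref{had} the left side is $2\sum_{l\ne k}(t_k-t_l)^{-1}$. This gives the first relation in \eqref{bal}.

The product $\widetilde E=\prod_kQ_k$ converges locally uniformly on $\CC^d$. We prove $E(x)=\widetilde E(x)$ for $x\in\R^d$ by induction on the size of $J=\{i\colon x_i\ne0\}$. Both sides equal $1$ at $x=0$. For $x\ne0$ put $t'=-\min_{i\in J}M_i\le t_0$, and choose $t>t'$ with $\sum_{i\in J}x_i^2/(t+M_i)=1$. Then $x=S_t\omega$ for some $\omega\in\Sp$ supported in $J$. The vector $x'=S_{t'}\omega$ is real and has fewer nonzero coordinates. By \eqref{sep}, $E(x)=E(x')P(t)/P(t')$. Since $Q_k(S_t\omega)=(t_k-t)a_k(\omega)$, formula \eqref{had} gives the same relation for $\widetilde E$. Hence $E=\widetilde E$. The second relation in \eqref{bal} now follows from $\Delta E(0)=-1$.
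\end{proof}

This proves Theorem~\ref{thm-E}\,(i). We write $U_k=\Omega_{t_k}=\{a_k\le1\}$, and $t_k(M)$ when the dependence on $M$ matters.

We need one algebraic identity. Let $M$ be a diagonal matrix of any size, and let $t_1,\dots,t_N$ be any distinct numbers with $t_k+M$ invertible. Define $A_k$ and $a_k$ as above. From $A_kA_l=(A_k-A_l)/(t_l-t_k)$ we get $\ip{\nabla a_k}{\nabla a_l}=4(a_k-a_l)/(t_l-t_k)$. Therefore
\begin{equation}\label{niven}
\frac{\Delta(a_1\cdots a_N)}{a_1\cdots a_N}=\sum_{k\le N}\frac{2}{a_k}\Bigl(\tr A_k+4\sum_{l\le N,\ l\ne k}\frac1{t_k-t_l}\Bigr).
\end{equation}

\section{Gauss cubature on confocal ellipsoids}\label{sec-cub}

The next result is an explicit form of Theorem~\ref{thm-E}\,(ii).

\begin{thm}\label{thm-cub}
For every $f\in\mathcal B(2\BB)$,
\begin{equation}\label{cub}
\int_{\R^d}f\,dx=\frac{\pi C_d^2|\Sp|}{4}\sum_{k=1}^\infty\frac1{P'(t_k)^2}\int_{\Sp}f(S_{t_k}\omega)\,a_k(\omega)\,d\sigma(\omega),
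\end{equation}
and the right side converges absolutely.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-ext} we may assume that $0\le f\in\mathcal B_0(2\BB)$. Then there is $b\in(0,2)$ such that
\begin{equation}\label{pw}
|f(\zeta)|\le C_N(1+|\zeta|)^{-N}e^{b|\im\zeta|},\qquad\zeta\in\CC^d,\quad N\in\mathbb{N}.
\end{equation}
The function $h(t)=\int_{\BB}f(S_t\xi)\,d\xi$ is entire, because the integral is even in each diagonal entry of $S_t$. Put $I=Dh$, so that $I(t)=\int_{\Omega_t}f$ for $t>t_0$.

We integrate $h/P^2=I/(DP^2)$ over large contours. By \eqref{ode},
\[
D(t)P(t)^2=D(t_k)P'(t_k)^2(t-t_k)^2\bigl(1+O((t-t_k)^2)\bigr)
\]
near $t_k$. Hence, by \eqref{shell},
\begin{equation}\label{res}
\operatorname*{Res}_{t_k}\frac{h}{P^2}=\frac{I'(t_k)}{D(t_k)P'(t_k)^2}
=\frac{|\Sp|}{2P'(t_k)^2}\int_{\Sp}f(S_{t_k}\omega)a_k(\omega)\,d\sigma.
\end{equation}

For $\re z\ge0$ and large $|z|$, take $S_{z^2}=z(1+M/z^2)^{1/2}=z+O(|z|^{-1})$. Formula \eqref{shell} continues analytically to $t=z^2$, so \eqref{pw} yields
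\begin{equation}\label{est}
|h(z^2)|\le Ce^{b|\im z|},\qquad \Bigl|\frac{d}{dz}I(z^2)\Bigr|\le C|z|^{-2}e^{b|\im z|}.
\end{equation}
Let $X=\theta+\pi n$ with $n$ large. The map $t=z^2$ sends the polygonal path with vertices $-iY$, $X-iY$, $X+iY$, $iY$ to a closed contour. For large $Y$ it surrounds exactly the zeros $t_k<X^2$. By \eqref{est} and Lemma~\ref{lem-as}, the horizontal sides contribute $o(1)$ as $Y\to\infty$. On the line $z=X+iy$ we have
\[
D(z^2)P(z^2)^2=C_d^2\,z\cosh^2y\,(1+O(X^{-1})),\qquad I(z^2)=I(X^2)+O(X^{-2}e^{b|y|}).
\]
Since $dt=2iz\,dy$ and $b<2$, it follows that
\[
\sum_{t_k<X^2}\operatorname*{Res}_{t_k}\frac{h}{P^2}
=\frac1{\pi C_d^2}\int_{\R}\frac{I((X+iy)^2)(1+O(X^{-1}))}{\cosh^2y}\,dy
\longrightarrow\frac{2}{\pi C_d^2}\int_{\R^d}f\,dx
\]
as $n\to\infty$. Together with \eqref{res}, this is \eqref{cub}.
\end{proof}

\section{Logan problem for ellipsoids}\label{sec-log}

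The plan of this section comes from \cite{Lo,GIT}: gain one more moment, apply a Gauss formula, and recover the function from its zeros. The first lemma is a directional version of \cite[Theorem~3.1\,(i)]{GIT}.

\begin{lem}\label{lem-mom}
Let $f$ be admissible. Then $|x|^{2m}f\in L^1$, all moments of $f$ of order less than $2m$ vanish, and
\[
N_f(\xi):=(-1)^m\int_{\R^d}\ip{x}{\xi}^{2m}f(x)\,dx\ge0,\qquad\xi\in\Sp.
\]
\end{lem}

\begin{proof}
Let $(-1)^mf\le0$ for $|x|\ge r$. If $m=0$, then $\int fe^{-\varepsilon|x|^2}dx\ge0$ by positive definiteness. The claim follows by monotone convergence on $|x|\ge r$.

Let $m\ge1$. The function $\widehat f\ge0$ is even and of class $C^{2m-2}$. If its Taylor polynomial of degree $2m-2$ at $0$ were nonzero, the lowest term would be a nonzero nonnegative form of some degree $2k$. Then $\Delta^k\widehat f(0)$, a positive multiple of the mean of this form over $\Sp$, would be positive. So all moments of order at most $2m-2$ vanish.

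Put
\[
\psi_\varepsilon(x)=\frac{(-1)^m(2m)!}{\varepsilon^{2m}}\Bigl(\cos(\varepsilon\ip{x}{\xi})-\sum_{j=0}^{m-1}\frac{(-1)^j(\varepsilon\ip{x}{\xi})^{2j}}{(2j)!}\Bigr).
\]
Then $0\le\psi_\varepsilon\le\ip{x}{\xi}^{2m}$, and $\psi_\varepsilon\to\ip{x}{\xi}^{2m}$ as $\varepsilon\to0$. Moreover,
\[
(-1)^m\int f\psi_\varepsilon\,dx=(2m)!\,\varepsilon^{-2m}\widehat f(\varepsilon\xi)\ge0.
\]
Thus $\int_{|x|>r}|f|\psi_\varepsilon\le r^{2m}\int_{|x|\le r}|f|$. Fatou's lemma gives $\ip{x}{\xi}^{2m}f\in L^1$ for every $\xi$, and dominated convergence gives $N_f(\xi)\ge0$. The moments of order $2m-1$ vanish because $f$ is even.
\end{proof}

\begin{thm}\label{thm-M}
Let $f_{M,m}=E^2/(Q_1\cdots Q_{m+1})=EG_{m+1}$.

\textup{(i)} The function $f_{M,m}$ is admissible, its moments of order at most $2m$ vanish, and
\[
\tau_{\BB}(f_{M,m})=2,\qquad\lambda_{U_{m+1}}((-1)^mf_{M,m})=1.
\]

\textup{(ii)} If $f$ is admissible, $\tau_{\BB}(f)\le2$, and $\lambda_{U_{m+1}}((-1)^mf)\le1$, then $f=f(0)f_{M,m}$.

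Consequently $L_m(U_{m+1},\BB)=2$, and $f_{M,m}$ is the only extremizer up to dilation and a positive factor.
\end{thm}

\begin{proof}
(i) By Theorem~\ref{thm-E}\,(iii), $f_{M,m}$ is positive definite with spectrum in $2\BB$. Its type is exactly $2$ by Lemma~\ref{lem-as}. That lemma and \eqref{sep} also give $E(x)=O(|x|^{-(d-1)/2})$ on $\R^d$. Hence $f_{M,m}=O(|x|^{-d-2m-1})$, and $pf_{M,m}\in\mathcal B(2\BB)$ for every real polynomial $p$ of degree at most $2m$. Since $f_{M,m}$ vanishes on every $\partial U_k$, formula \eqref{cub} gives $\int pf_{M,m}\,dx=0$. Finally, $(-1)^mf_{M,m}$ is nonpositive outside $U_{m+1}$ and positive just inside its boundary.

(ii) \emph{Zeros of $f$.} By Lemma~\ref{lem-mom}, $fQ_1\cdots Q_m\in\mathcal B(2\BB)$. The same lemma and Theorem~\ref{thm-E}\,(ii),\,(iv) give
\[
\int fQ_1\cdots Q_m\,d\nu=\int fQ_1\cdots Q_m\,dx=(-1)^m\int fa_1\cdots a_m\,dx=\int_{\Sp}N_f\rho_m\,d\sigma\ge0.
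\]
The product $Q_1\cdots Q_m$ vanishes on $\partial U_k$ for $k\le m$ and has the sign $(-1)^m$ on $\partial U_k$ for $k>m$. So the first integrand is nonpositive on $\supp\nu$, and all these integrals are zero.

As $\rho_m>0$, we get $N_f\equiv0$. Hence the moments of $f$ of order $2m$ vanish as well. We also get $f=0$ on $\partial U_k$ for $k\ge m+1$. For $k\ge m+2$ the function $f$ does not change sign near $\partial U_k$, so $\nabla f=0$ on $\partial U_k$.

\emph{Division.} Since $d\ge2$, the complex quadric $\{Q_k=0\}$ is connected, and $\nabla Q_k\ne0$ on it. It contains $\partial U_k$ as a totally real submanifold of maximal dimension. So an entire function that vanishes on $\partial U_k$ is divisible by $Q_k$. If its gradient also vanishes there, it is divisible by $Q_k^2$. The surfaces $\partial U_k$ are disjoint, so these divisions can be made one after another. On each bounded subset of $\CC^d$ some tail of $\prod Q_k$ has no zeros. Therefore
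\begin{equation}\label{div}
f=R\,Q_{m+1}G_{m+1}^2=\frac{R\,E^2}{Q_1^2\cdots Q_m^2Q_{m+1}}
\end{equation}
with an entire function $R$, which is real on $\R^d$.

Fix $\omega\in\Sp$. We have $|f(z\omega)|\le f(0)e^{2|\im z|}$. On the contours $\max(|\re z|,|\im z|)=\theta+\pi n$ with $n$ large, Lemma~\ref{lem-as} gives $|E(z\omega)|\ge c|z|^{-(d-1)/2}e^{|\im z|}$. So $R(z\omega)=O(|z|^{4m+d+1})$ there, and $R(z\omega)$ is a polynomial in $z$ of degree at most $4m+d+1$. As $\omega$ is arbitrary, $R$ is a polynomial.

Let $r=\deg R$. For almost every $\omega$ there is $c>0$ such that, by \eqref{div} and Lemma~\ref{lem-as},
\[
s^{2m+d-1}|f(s\omega)|\ge c\,s^{r-2m-2}\qquad\text{for }|s-\theta-\pi n|\le1\text{ and large }n.
\]
Since $|x|^{2m}f\in L^1$, this forces $r\le2m$.

\emph{Uniqueness.} All moments of $f$ of order at most $2m$ vanish, so
\[
0=\int Rf\,dx=\int R^2Q_{m+1}G_{m+1}^2\,d\nu.
\]
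The function $Q_{m+1}G_{m+1}^2$ is positive on $\partial U_k$ for $k\le m$ and zero on $\partial U_k$ for $k>m$. Thus $R$ vanishes on $\partial U_1,\dots,\partial U_m$. As $\deg R\le2m$, we obtain $R=R(0)Q_1\cdots Q_m$, that is, $f=f(0)f_{M,m}$.

The last assertion follows because every admissible function can be dilated to have $\tau_{\BB}=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
After a rotation, $\mathcal E=\{\ip{K^{-1}x}{x}\le1\}$ with a positive diagonal matrix $K$. For $s>0$ take $M=sK$, so that $\Omega_0=\sqrt s\,\mathcal E$. We claim that $s$ is an eigenvalue of the kind described in (i) if and only if
\begin{equation}\label{root}
t_{m+1}(sK)=0.
\end{equation}
If \eqref{root} holds, then $E(\sqrt s\,x)$ is a suitable eigenfunction. Conversely, rescale a suitable eigenfunction to a solution $v$ of $\Delta v+v=0$ in $\Omega_0$. Its innermost nodal domain is one of the $\Omega_t$ and has first eigenvalue $1$. The same is true of $U_1$, so these two nested ellipsoids coincide. Hence $v$ is a multiple of $E$ in $U_1$, and by analyticity in $\Omega_0$. Then $P(0)=0$ and $P$ has exactly $m$ negative zeros, which is \eqref{root}.

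Next we show that \eqref{root} has a solution. The function $w_M$ depends continuously on $M$ in $L^2(\Sp)$, since its eigenvalue is simple. By \eqref{def-P}, Lemma~\ref{lem-sep}, and Hurwitz's theorem, $t_{m+1}(M)$ is continuous. Also $t_{m+1}(0)=q_{\alpha,m+1}^2>0$.

Let $b_0=0$, and let $b_k=\sqrt{t_k-t_0}$ be the least semiaxis of $U_k$. Then $b_k\BB\subset U_k\subset\{|x_1|\le b_k\}$. So $E$ has no zeros in the open ball with diameter $[b_{k-1}e_1,b_ke_1]$. On the other hand, $E$ has mean zero on every sphere of radius $q_{\alpha,1}$, because $\Delta E+E=0$. Therefore $b_k-b_{k-1}\le2q_{\alpha,1}$, and
\[
t_{m+1}(sK)\le4(m+1)^2q_{\alpha,1}^2-s\min_iK_{ii}<0
\]
for large $s$. Thus \eqref{root} has a solution $s>0$.

For any solution we have $U_{m+1}=\sqrt s\,\mathcal E$, and Theorem~\ref{thm-M} gives $L_m(\mathcal E,\BB)=2\sqrt s$. In particular the solution is unique. This proves (i), (iii), and (ii) for $T_2=\mathrm{Id}$. The substitution $f\mapsto f\circ T^{-1}$ shows that $L_m(U,V)=L_m(TU,(T^{\top})^{-1}V)$, and it maps extremizers to extremizers. Taking $T=T_2^\top$ completes the proof.
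\end{proof}

\section{Logan problem for general convex bodies}\label{sec-gen}

In this section $m=0$ and $d\ge1$. Scale $V$ so that $\Lambda_1(V)=1$. Let $u\ge0$ be the first eigenfunction, extended by zero. It is even and continuous, and $u\in H^1(\R^d)$.

The distribution $\mu=\Delta u+u$ is a nonnegative measure on $\partial V$. Indeed, $u(\xi)e^s$ is nonnegative on $\R^{d+1}$ and harmonic where it is positive, so it is subharmonic. Moreover $\supp\mu=\partial V$, since $u$ is not analytic near any boundary point. Yudin's function is
\[
f_V=(1-|x|^2)\,\widehat u^{\,2}\in\mathcal B(2V),\qquad \widehat{f_V}=(2\pi)^d\,u*\mu\ge0.
\]
It is admissible, which proves \eqref{yudin}. We also have
\begin{equation}\label{pos}
\widehat{f_V}(0)=0,\qquad \widehat{f_V}(\xi)>0\quad\text{for }0\ne\xi\in\inte(2V).
\end{equation}
Indeed, for such $\xi$ the convex open set $\xi+\inte V$ contains $\xi/2\in V$ and is not contained in $V$. Hence it meets $\partial V$.

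\begin{lem}\label{lem-dual}
Equality holds in \eqref{yudin} if and only if some cubature measure for $2V$ is supported in $X=\{|x|\ge1\}$.
\end{lem}

\begin{proof}
Let $\nu$ be such a measure. Suppose that an admissible $f$ has spectrum in $2V$ and $\lambda_{\BB}(f)<1$. By Lemma~\ref{lem-mom}, $f\in\mathcal B(2V)$ and $\int f(x+h)\,d\nu(x)=\int f\,dx\ge0$ for all $h$. For small $h$ the integrand is nonpositive on $X$, so it vanishes on $\supp\nu$. Then $f$ vanishes on an open set, which is impossible.

Conversely, assume equality in \eqref{yudin}. We claim that $\int g\,dx\le0$ whenever $g\in\mathcal B_0(2V)$ and $g\le0$ on $X$. If not, take the even part of $g$ and subtract a small multiple of $\phi$. We may then assume that $g$ is even, $g<0$ on $X$, and $\widehat g(0)>0$. By \eqref{pos}, $f_V+\varepsilon g$ is positive definite for small $\varepsilon>0$. It is negative on $X$, so $\lambda_{\BB}(f_V+\varepsilon g)<1$, a contradiction.

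We now use Choquet's theorem on adapted spaces \cite[Theorem~1.8]{Sch}. Let $\mathcal F\subset C(X)$ be a vector space spanned by its cone $\mathcal F_+$ of nonnegative functions. Suppose that $\mathcal F_+$ has no common zero, and that each $g\in\mathcal F_+$ is $o(h)$ at infinity for some $h\in\mathcal F_+$. The theorem says that every linear functional on $\mathcal F$ that is nonnegative on $\mathcal F_+$ is integration against a positive Radon measure on $X$.

These hypotheses hold for $\mathcal F=\mathcal B_0(2V)|_X$, with $h=(1+|x|^2)g$. Restriction to $X$ is injective by analyticity, so we may apply the theorem to $g\mapsto\int g\,dx$. Lemma~\ref{lem-ext} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
(i) Let $V=V_1\times\dots\times V_r$, so that $\sum\Lambda_1(V_i)=1$. Each $V_i$ gives equality in \eqref{yudin}, by Theorem~\ref{thm-main} or, for a segment, by \eqref{ball}. By Lemma~\ref{lem-dual} and scaling, there is a cubature measure $\nu_i$ for $2V_i$ supported where $|x|^2\ge\Lambda_1(V_i)$. The product of the $\nu_i$ is tempered and supported in $X$. Its Fourier transform equals $(2\pi)^d\delta_0$ on $\inte(2V)$. Now apply Lemmas~\ref{lem-ext} and~\ref{lem-dual}.

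(ii) Take $\nu$ from Lemma~\ref{lem-dual}. By \eqref{pos}, $\int f_V\,d\nu=0$. So $\widehat u=0$ holds $\nu$-almost everywhere on $|x|>1$. For $\psi\in C_c^\infty(\inte V)$, the real and imaginary parts of $\widehat u\,\widehat\psi$ lie in $\mathcal B(2V)$. Hence
\[
(2\pi)^d\int u\psi\,d\xi=\int\widehat u\,\widehat\psi\,dx=\int_{|x|=1}\widehat u\,\widehat\psi\,d\nu.
\]
It follows that $u$ coincides in $V$ with
\[
\widetilde u(\xi)=(2\pi)^{-d}\int_{|x|=1}\widehat u(x)\cos\ip{x}{\xi}\,d\nu(x),
\]
which is a bounded solution of $\Delta\widetilde u+\widetilde u=0$ on $\R^d$.

(iii) Boxes are covered by (i). Let a polytope $V$ give equality. Let $n_i$ be the outer unit normals of its facets, and let $\ell_i(\xi)=h_i-\ip{n_i}{\xi}$ vanish on the $i$th facet. The analytic function $\widetilde u$ vanishes on each hyperplane $\{\ell_i=0\}$. By uniqueness in the Cauchy problem, it is odd under the reflection $r_i\xi=\xi+2\ell_i(\xi)n_i$. So it also vanishes at the zeros of
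\[
\ell_j\circ r_i=\ell_j-2\ip{n_i}{n_j}\ell_i.
\]
Suppose $i\ne j$ and $\ip{n_i}{n_j}>0$. Then this affine function is positive inside the $i$th facet and negative inside the $j$th. So it has a zero in $\inte V$, where $\widetilde u>0$, a contradiction. Thus $\ip{n_i}{n_j}\le0$ for $i\ne j$. Since $-n_j$ is also a facet normal, any two nonparallel facets are orthogonal, and $V$ is a box.

Both sides of \eqref{yudin} are monotone in $V$ and homogeneous of degree $-1$. Hence they are continuous in the Hausdorff metric, and strict inequality is an open condition. For $d\ge2$, the symmetric polytopes that are not boxes are dense.
\end{proof}

\section{Positive definiteness of the functions $G_n$}\label{sec-pd}

Call a sequence $-\min M_i<t_1<t_2<\cdots$ \emph{balanced for $M$} if it satisfies \eqref{bal} with $A_k=(t_k+M)^{-1}$. The second relation in \eqref{bal} implies that $t_k\to\infty$ and that the series in the first relation converges. The sequence $(t_k(M))$ is balanced by Lemma~\ref{lem-sep}.

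\begin{lem}\label{lem-bal}
If $M$ is not a scalar matrix, then $(t_k(M))$ is the only sequence balanced for $M$.
\end{lem}

\begin{proof}
Let $(t_k)$ be balanced, and let $a_k$ be the corresponding forms. On $\Sp$,
\[
\frac{a_k(\omega)}{a_k(e_1)}=1-\sum_i\frac{M_i-M_1}{t_k+M_i}\,\omega_i^2>0.
\]
So the products $W_N=\prod_{k\le N}a_k/a_k(e_1)$ converge in $C^2(\Sp)$ to a positive function $W$. By \eqref{niven}, \eqref{bal}, and homogeneity,
\[
\frac{\Delta_{\Sp}W_N}{W_N}=\sum_{k\le N}\frac{p_{kN}}{a_k}-2N(2N+d-2),
\]
where
\[
p_{kN}=2\tr A_k+8\sum_{l\le N,\ l\ne k}\frac1{t_k-t_l}=8\sum_{l>N}\frac1{t_l-t_k}.
\]
The first expression shows that $\sum_{k\le N}p_{kN}=2\sum_{k\le N}\tr A_k\to1$ as $N\to\infty$. The second shows that $p_{kN}>0$, and that $p_{kN}\to0$ for fixed $k$. Also
\[
1/a_k(\omega)=t_k+\ip{M\omega}{\omega}+\varepsilon_k(\omega),\qquad \max_{\Sp}|\varepsilon_k|\to0\quad(k\to\infty).
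\]
Hence $\sum_{k\le N}p_{kN}\varepsilon_k\to0$ uniformly. So, with some constants $c_N$,
\[
\Delta_{\Sp}W_N/W_N=c_N+\ip{M\omega}{\omega}+o(1)
\]
uniformly on $\Sp$. In the limit, $W$ is a positive eigenfunction of $\mathcal H_M$. Therefore $W=w_M/w_M(e_1)$.

Choose $j$ with $M_j\ne M_1$. For $0\le s\le1$,
\[
W(\sqrt{1-s}\,e_1+\sqrt s\,e_j)=\prod_k\Bigl(1-s\,\frac{M_j-M_1}{t_k+M_j}\Bigr).
\]
The right side is entire in $s$, and its values on $[0,1]$ depend only on $M$. Its zeros determine the $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-E}\,\textup{(iii)}]
The case $n=0$ is \eqref{def-E}. For $n\ge1$ consider the nonscalar diagonal matrix
\[
\widetilde M=M\oplus(-t_1I_4)\oplus\dots\oplus(-t_nI_4)
\]
of size $d+4n$. Its least entry is $-t_n$. For $k>n$, the matrix $\widetilde A_k=(t_k+\widetilde M)^{-1}$ satisfies
\[
\tr\widetilde A_k=\tr A_k+4\sum_{l\le n}\frac1{t_k-t_l}.
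\]
So the first relation in \eqref{bal} passes from $M$ and $(t_k)_{k\ge1}$ to $\widetilde M$ and $(t_k)_{k>n}$. Summing that relation for $M$ over the first $n$ indices gives
\[
\sum_{l\le n}\tr A_l=4\sum_{l\le n<k}\frac1{t_k-t_l}.
\]
Hence $\sum_{k>n}\tr\widetilde A_k=\sum_{k\ge1}\tr A_k=1/2$. Thus $(t_k)_{k>n}$ is balanced for $\widetilde M$, and Lemma~\ref{lem-bal} gives $t_k(\widetilde M)=t_{k+n}$. By the product formula in dimension $d+4n$,
\[
G_n(x)=E_{\widetilde M}(x,0)=\int_{\Sp^{d+4n-1}}e^{i\ip{(x,0)}{\eta}}w_{\widetilde M}(\eta)\,d\sigma(\eta),\qquad x\in\R^d.
\]
This is the Fourier transform of a probability measure on $\BB$.
\end{proof}

\section{A Hilbert identity for confocal forms}\label{sec-pow}

It remains to prove Theorem~\ref{thm-E}\,(iv). For $m=0$ take $\rho_0=1$. Let $m\ge1$. We extend $a_1\cdots a_m$ to a harmonic polynomial in more variables and apply the maximum principle on a null cone.

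\subsection*{A harmonic extension}
Put $v(t)=((t-t_k)^{-1})_{k\le m}\in\R^m$. The vectors $v'(t_l)$, $l>m$, span $\R^m$, because a nonzero rational function has finitely many zeros. Choose $m$ of them that form a basis. The tail $\sum_{l>L}v(t_l)$ tends to zero. By the inverse function theorem, for large $L$ it can be absorbed by slightly moving the $m$ chosen points. This gives numbers $s_{m+1},\dots,s_L>t_m$ with
\[
\sum_{l=m+1}^Lv(s_l)=\sum_{l>m}v(t_l).
\]
Let $q=4(L-m)$ and $\widetilde M=M\oplus(-s_{m+1}I_4)\oplus\dots\oplus(-s_LI_4)$. For the rest of the section, $k$ and $l$ run over $1,\dots,m$, and
\[
A_k=(t_k+\widetilde M)^{-1},\qquad a_k(Y)=\ip{A_kY}{Y},\quad Y\in\CC^{d+q},\qquad H=a_1\cdots a_m.
\]
The original forms are $a_k(x,0)$. By \eqref{bal},
\begin{equation}\label{fin}
\tr A_k+4\sum_{l\ne k}\frac1{t_k-t_l}=0,\qquad k=1,\dots,m.
\end{equation}
So $H$ is harmonic, by \eqref{niven}. Each $a_k$ is positive definite on the real subspace $\mathcal R=\R^d\times i\R^q$. Hence $H>0$ on the cone
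\[
\mathcal N=\{Y\in\mathcal R\setminus\{0\}\colon\ip{Y}{Y}=0\}=\{(x,iz)\colon|x|=|z|>0\}.
\]

\subsection*{An eigenvalue equation}
Adding a constant to $\widetilde M$ and subtracting it from all $t_k$ does not change the $A_k$. We may thus assume $t_0<0<t_1$. Then $C=\widetilde M^{-1}=\operatorname{diag}(c_i)$ has $c_i>0$ for $i\le d$ and $c_i<0$ for $i>d$. Put $a(Y)=\ip{CY}{Y}$, $L_{ij}=Y_i\partial_j-Y_j\partial_i$, and
\[
\mathcal L=\sum_{i<j}c_ic_jL_{ij}^2,\qquad \Gamma(f,g)=\sum_{i<j}c_ic_j(L_{ij}f)(L_{ij}g).
\]
Operators of this form are familiar from separation of variables in sphero-conal coordinates. We check directly that $H$ is an eigenfunction.

If $A_k=\operatorname{diag}(\beta_i)$, then $L_{ij}a_k=2(\beta_j-\beta_i)Y_iY_j$ and $L_{ij}^2a_k=2(\beta_j-\beta_i)(Y_i^2-Y_j^2)$. Summing, and using $CA_k=(C-A_k)/t_k$ and $A_kA_l=(A_k-A_l)/(t_l-t_k)$, we find for $k\ne l$
\begin{align*}
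\mathcal La_k&=2a\tr(CA_k)-2\ip{CA_kY}{Y}\tr C=\frac2{t_k}(a_k\tr C-a\tr A_k),\\
\Gamma(a_k,a_l)&=4a\ip{CA_kA_lY}{Y}-4\ip{CA_kY}{Y}\ip{CA_lY}{Y}\\
&=-\frac{4a_ka_l}{t_kt_l}-\frac{4a\,a_l}{t_k(t_k-t_l)}-\frac{4a\,a_k}{t_l(t_l-t_k)}.
\end{align*}
Therefore, with a real constant $\kappa$,
\[
\frac{\mathcal LH}{H}=\sum_k\frac{\mathcal La_k}{a_k}+2\sum_{k<l}\frac{\Gamma(a_k,a_l)}{a_ka_l}
=\kappa-\sum_k\frac{2a}{t_ka_k}\Bigl(\tr A_k+4\sum_{l\ne k}\frac1{t_k-t_l}\Bigr).
\]
By \eqref{fin}, $\mathcal LH=\kappa H$.

\subsection*{The maximum principle}
If $i$ and $j$ are both at most $d$ or both greater than $d$, then $L_{ij}$ is a real vector field on $\mathcal R$ and $c_ic_j>0$. Otherwise $L_{ij}$ is a real vector field times $\sqrt{-1}$, and $c_ic_j<0$. So on $\mathcal R$ the operator $\mathcal L$ is a sum of squares of real linear vector fields. At each point of $\mathcal N$ these fields span the tangent space of $\mathcal N$, because the vectors $Y_ie_j-Y_je_i$ span $Y^\perp$.

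Identify functions on $\mathcal N$ that are homogeneous of degree zero with functions on the compact connected manifold
\[
\Sigma=\{(\xi,i\eta)\colon|\xi|=|\eta|=1\}\cong\Sp^{d-1}\times\Sp^{q-1}.
\]
By the above,
\[
\mathcal Ag=H^{-1}(\mathcal L-\kappa)(Hg)=\mathcal Lg+2H^{-1}\Gamma(H,g)
\]
is a second order elliptic operator on $\Sigma$ with smooth real coefficients and no term of order zero. We use two standard facts about such operators. First, $\ker\mathcal A$ consists of the constants, by the strong maximum principle. Second, there is a measure $\gamma$ on $\Sigma$ with smooth positive density such that $\int\mathcal Ag\,d\gamma=0$ for all smooth $g$; see \cite[Chap.~V, \S4]{IW}. Define
\[
F(Y)=\int_\Sigma\frac{\ip{Y}{Z}^{2m}}{H(Z)}\,d\gamma(Z).
\]
The polynomial $F$ is harmonic, since $\ip{Z}{Z}=0$. The kernel $\ip{Y}{Z}^{2m}$ is annihilated by the sum of $L_{ij}$ acting in $Y$ and $L_{ij}$ acting in $Z$. So $\mathcal L$ acts on it in the same way in both variables, and
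\[
(\mathcal L-\kappa)F(Y)=\int_\Sigma\mathcal A\Bigl(\frac{\ip{Y}{\cdot}^{2m}}{H}\Bigr)d\gamma=0.
\]
Thus $\mathcal A(F/H)=0$, and $F=cH$ on $\mathcal N$. Here $c>0$, since $F$ and $H$ are positive on $\mathcal N$.

The set $\mathcal N$ is Zariski dense in the irreducible quadric $\ip{Y}{Y}=0$. So the harmonic form $F-cH$ is divisible by $\ip{Y}{Y}$, and hence it is zero. Taking $Y=(x,0)$ gives
\[
H(x,0)=\frac1c\int_\Sigma\frac{\ip{x}{\xi}^{2m}}{H(\xi,i\eta)}\,d\gamma(\xi,i\eta).
\]
Integrating out $\eta$ produces a continuous positive density $\rho_m(\xi)$. This completes the proof of Theorem~\ref{thm-E}. \qed

\end{document}
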